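# Exact conditions for modulation instability in oppositely directed couplers with saturable nonlinearities and high-order effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Necessary and sufficient conditions are derived for the absence of modulation instability, at all perturbation frequencies, in an oppositely directed coupler. For twin channels carrying equal powers, the classification covers arbitrary self-steepening and Raman coefficients and every concave saturation law. When the coupling is at least three times the effective nonlinearity, the stability boundary is an explicit hyperbola in the plane of the two self-steepening coefficients. For weaker coupling we determine exactly where this formula remains valid, and elsewhere we give a variational formula with two-sided bounds. The method extends to a range of unequal powers and nonlinearities. Self-steepening coefficients of opposite sign do not cancel, as had been reported: they can remove the instability entirely, and saturation can restore it. The gain is always even in frequency, and any nonzero Raman coefficient destabilizes the wave. Without high-order effects, we also obtain an exact criterion for any number of positive- and negative-index channels with like-signed dispersions and like-signed nonlinearities.

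## I. Introduction

A continuous wave (CW) in a nonlinear dispersive medium can amplify its own sidebands. This modulation instability (MI) [1] occurs in hydromagnetic waves [2], optical fibers [3], and atomic condensates [4], among other systems. For a single optical channel its onset is known exactly. In particular, self-steepening removes the instability above a cutoff power [5,6].

In coupled channels, MI has been examined for twin cores [7,8] and asymmetric cores [9]. A negative-index channel turns the device into an oppositely directed coupler [10], whose MI has been studied with Kerr [11] and saturable [12] responses, and with self-steepening and Raman scattering [13]. Alves, Cardoso, and Avelar [14] combined saturation with both high-order effects. From gain spectra at selected parameters, they reported that opposite self-steepening coefficients cancel, that saturation opens a gain-free window around zero frequency, and that opposite Raman coefficients make the gain asymmetric.

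Later studies have added a third core [15] and cross-phase modulation [16]. For a dispersionless positive-negative index array, the quartic dispersion relation was solved by radicals and thresholds were found in special cases [17]. Long-wave and finite-wavelength instabilities have been classified for the Manakov system [18], which has neither linear coupling nor self-steepening. For the coupler of Refs. [13,14], we know of no criterion that decides whether the gain vanishes at all frequencies.

Our purpose is to supply such a criterion. We write the dispersion relation as a product of two factors, one of them convex, and show that the convex factor alone decides stability. The simplest form of the outcome is Eq. (20). It also turns out that the three conclusions of Ref. [14] quoted above must be revised.

Section II contains the model and its dispersion relation. Self-steepening, Raman scattering, and multichannel couplers are treated in Secs. III A, III B, and III C. Section IV gives the conclusions and their limits.

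## II. Theoretical model

We consider $N$ channels governed by

$$
i\sigma_j\partial_z u_j-\frac{\beta_j}{2}\partial_x^2u_j+\delta_ju_j+\sum_{l\ne j}\kappa_{jl}u_l+n_ju_j+is_j\partial_x(n_ju_j)-T_ju_j\partial_xn_j=0 .\tag{1}
$$

Here $\sigma_j=\pm1$ is the sign of the refractive index, $\beta_j\neq0$ the group velocity dispersion, $\delta_j$ the detuning, and $\kappa_{jl}=\kappa_{lj}$ the coupling. The coefficients $s_j$ and $T_j$ measure self-steepening and Raman scattering. All coefficients are real, and $n_j=n_j(|u_j|^2)$ is a smooth real function.

The coupler of Ref. [14] has $N=2$, $\sigma_1=-\sigma_2=1$, $\kappa_{12}=\kappa>0$, and

$$
n_j(I)=\frac{\gamma_jI}{1+\Gamma I}.\tag{2}
$$

Its phase factors $e^{\mp i\delta z}$ have been absorbed in the fields, which gives $\delta_1=\delta_2=\delta/2$. Unequal positive couplings $\kappa_{12}$ and $\kappa_{21}$ can be made equal by rescaling $u_2$.

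### A. Modulation instability

Take a CW $u_j=a_je^{iqz}$ with real $a_j\ne0$, and define

$$
F_j=n_j(a_j^2),\quad g_j=a_j^2n_j'(a_j^2),\quad v_j=s_j(F_j+g_j),\quad e_j=s_jg_j .
$$

We call $g_j$ the effective nonlinearity. The CW solves Eq. (1) when $\sigma_jq=\delta_j+F_j+\sum_l\kappa_{jl}a_l/a_j$. For the two-channel coupler, these relations fix $q$ and $\delta$ for any amplitudes.

With $u_j=(a_j+\alpha_j)e^{iqz}$, the variation of $n_j$ is $g_j(\alpha_j+\alpha_j^*)/a_j$. The linearized equations are therefore

$$
i\sigma_j\partial_z\alpha_j-\frac{\beta_j}{2}\partial_x^2\alpha_j+(L_0\alpha)_j+is_jF_j\partial_x\alpha_j+g_j\left[1+(is_j-T_j)\partial_x\right](\alpha_j+\alpha_j^*)=0,\tag{3}
$$

where $(L_0\alpha)_j=\sum_l\kappa_{jl}(\alpha_l-a_l\alpha_j/a_j)$.

Equation (3) differs from Eq. (7) of Ref. [14], which omits the terms in $\partial_x\alpha_j^*$ and has $F_j\alpha_j+g_j\alpha_j^*$ in place of $g_j(\alpha_j+\alpha_j^*)$. A uniform phase shift $\alpha_j=ia_j$ provides a check, since it must solve the linearized problem. It solves Eq. (3), but it does not solve the equation of Ref. [14] when $\Gamma>0$.

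Setting $\alpha=Ae^{i(Kz-\Omega x)}+B^*e^{-i(K^*z-\Omega x)}$ gives

$$
\begin{aligned}
\sigma KA&=(L+\tilde g+v\Omega)A+(\tilde g+e\Omega)B,\\
-\sigma KB&=(L+\tilde g-v\Omega)B+(\tilde g-e\Omega)A.
\end{aligned}\tag{4}
$$

Channel quantities are read here as diagonal matrices, with $t=\Omega^2$, $L=L_0+\beta t/2$, and $\tilde g=g(1+iT\Omega)$. In terms of $M=L+2\tilde g$, an equivalent form is

$$
\begin{aligned}
{}[\sigma K-(v+e)\Omega](A+B)&=L(A-B),\\
[\sigma K-(v-e)\Omega](A-B)&=M(A+B).
\end{aligned}\tag{5}
$$

The gain is $G(\Omega)=\max|\operatorname{Im}K|$, taken over the $2N$ eigenvalues. We call the CW *stable* if $G(\Omega)=0$ for every real $\Omega$.

Now specialize to the two-channel coupler with $T_1=T_2=0$. For any channel quantity, write $y_\pm=(y_1\pm y_2)/2$. Let $h=a_2/a_1$, $p_1=\kappa h$, and $p_2=\kappa/h$. The diagonal entries of $L$ and $M$ are then $\ell_j=\beta_jt/2-p_j$ and $m_j=\ell_j+2g_j$. Put

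$$
k=K-v_-\Omega,\qquad V=v_+\Omega,\qquad U=v_+^2-e_+^2,\qquad W_j=e_j^2t+\ell_jm_j .
$$

With $X_{1,2}=\pm k-V$, the determinant of Eq. (5) is

$$
D=(X_1^2-W_1)(X_2^2-W_2)-\kappa^2\left(2X_1X_2-2e_1e_2t+\ell_1\ell_2+m_1m_2\right)+\kappa^4 .
$$

We complete squares, in the spirit of Ferrari's solution of the quartic. Define

$$
S=W_+-V^2-\kappa^2,\qquad d=\frac{W_-}{2},\qquad Q=\kappa^2\left[Ut+\frac{(m_1-\ell_2)(m_2-\ell_1)}{4}\right].\tag{6}
$$

The first product in $D$ equals $(k^2-S-\kappa^2)^2-4(Vk+d)^2$, and $X_1X_2=V^2-k^2$. The terms in $\kappa^2k^2$ cancel. What remains beyond $(k^2-S)^2-4(Vk+d)^2$ is

$$
\kappa^2\left(W_1+W_2+2e_1e_2t-4V^2-\ell_1\ell_2-m_1m_2\right)=-4Q .
$$

The dispersion relation is thus

$$
D=(k^2-S)^2-4\left[(Vk+d)^2+Q\right]=0.\tag{7}
$$

## III. Analytical results

### A. Effect of self-steepening on modulation instability

Throughout this subsection, $T_1=T_2=0$ and $\beta_1=\beta_2=\beta$. Introduce

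$$
w_1=\tfrac12\kappa^2(h^2-1)-\kappa hg_1,\qquad w_2=\tfrac12\kappa^2(h^{-2}-1)-\kappa g_2/h,
$$

and abbreviate $w=w_+$. Expanding Eq. (6) gives

$$
S=2w+S't+\tfrac14\beta^2t^2,\qquad d=w_-+d't,\qquad Q=w_1w_2+\kappa^2Ut,\tag{8}
$$

where

$$
S'=e_-^2-U+\beta(g_+-p_+),\qquad d'=e_+e_-+\tfrac12\beta(g_--p_-).
$$

We assume

$$
w_1w_2>0,\qquad U\ge0,\tag{9}
$$

so that $Q>0$ at every frequency. As shown below, this holds automatically for twin saturable channels with equal powers. For Kerr channels, $U=3e_+^2\geq0$ at any power ratio. With the Kerr parameters of Ref. [14], for example, Eq. (9) holds throughout $-2.1\le h\le-0.48$.

At zero frequency, $D=k^2(k^2-4w)$. If $w<0$, the CW is therefore unstable, with $G(0)=2\sqrt{-w}$. For $w>0$, define the frequency-independent quantities

$$
\mu_0=\frac{w_-}{w},\qquad f=d'-\mu_0v_+^2,\qquad c=\mu_0f+\frac{\kappa^2U}{2w},\qquad \Delta=S'-\mu_0^2v_+^2-2c,\tag{10}
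$$

$$
\Delta_*=\sup_{t>0,\;|\mu|\le1}\left\{\frac2t\left[\mu d+\sqrt{(1-\mu^2)Q}-w\right]-\mu^2v_+^2-\frac{\beta^2t}{4}\right\}-\mu_0^2v_+^2-2c .\tag{11}
$$

**Criterion 1.** *Assume Eq. (9) and $w>0$. The CW is stable if and only if $\Delta\ge\Delta_*$. Moreover:*

*(a) $\Delta_*\ge0$, and $\Delta_*\le f^2/v_+^2$ when $v_+\ne0$.*

*(b) $\Delta_*=0$ if $f^2\le\max(c,0)^2+w\beta^2/4$, while $\Delta_*>0$ if $f^2>c^2+w\beta^2/4$.*

*(c) If $\Delta<0$, then $G=\sqrt{-\Delta}\,|\Omega|+O(|\Omega|^3)$ as $\Omega\to0$. If $\Delta>0$, then $G$ vanishes in a neighborhood of $\Omega=0$.*

*Proof.* For real $k$, write $D=\phi\,\tilde\phi$, where

$$
\phi=k^2-S+2R,\qquad \tilde\phi=k^2-S-2R,\qquad R=\sqrt{(Vk+d)^2+Q}>0 .
$$

Since $R$ is convex in $k$, we have $\partial_k^2\phi\ge2$. Let $\psi(t)=\min_k\phi$, which is continuous in $t$. We first show that

$$
\text{the CW is stable}\iff\psi(t)\le0\ \text{ for all }t>0.\tag{12}
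$$

If $\psi(t)\le0$, then $\phi$ has two real zeros, counted with multiplicity. The function $\tilde\phi<\phi$ is then negative somewhere and tends to $+\infty$ as $k\to\pm\infty$. It supplies two further zeros, so all four roots of $D$ are real.

Conversely, suppose the CW is stable and $\psi(t_1)>0$. By Eq. (8), $\psi(t)\le\phi|_{k=0}\to-\infty$ as $t\to\infty$. Hence there is a first $t_2>t_1$ with $\psi(t_2)=0$. For $t_1\le t<t_2$, the four real roots must all be zeros of $\tilde\phi$. By continuity of the roots, this remains true at $t_2$. But at $t_2$ the minimizer of $\phi$ is a root of $D$ at which $\tilde\phi=-4R\ne0$. This contradiction proves Eq. (12).

Next, for $|\mu|\le1$, the Cauchy-Schwarz inequality gives $R\ge\mu(Vk+d)+\sqrt{(1-\mu^2)Q}$. Consequently,

$$
\phi\ge(k+\mu V)^2+\left[2\mu d+2\sqrt{(1-\mu^2)Q}-\mu^2V^2-S\right].
$$

At the minimizer of $\phi$, the choice $\mu=(Vk+d)/R$ gives equality, and also $k+\mu V=\partial_k\phi/2=0$. Thus $\psi$ is the maximum of the bracket over $\mu$. By Eqs. (8), (10), and (11),

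$$
\sup_{t>0}\frac{\psi(t)}{t}=\Delta_*-\Delta .\tag{13}
$$

Together with Eq. (12), this proves the main assertion.

For (a) and (b), evaluate $\phi$ at $k_0=-\mu_0V$. There $Vk_0+d=\mu_0w+ft$ and $R^2=w^2+2wct+f^2t^2$. With $Y=w+ct+\beta^2t^2/8$, we obtain

$$
\phi(k_0)=-\Delta t+2(R-Y),\qquad Y^2-R^2=t^2\left[\left(c+\frac{\beta^2t}{8}\right)^2+\frac{w\beta^2}{4}-f^2\right].\tag{14}
$$

As $t\to0$, we have $\partial_k\phi(k_0)=2V[(\mu_0w+ft)/R-\mu_0]=O(t^{3/2})$. The bound $\partial_k^2\phi\ge2$ implies

$$
0\le\phi(k_0)-\psi\le\tfrac14[\partial_k\phi(k_0)]^2=O(t^3).
$$

It follows that

$$
\frac{\psi(t)}{t}=-\Delta+\frac{f^2-c^2-w\beta^2/4}{w}\,t+O(t^2).\tag{15}
$$

Comparison with Eq. (13) proves $\Delta_*\ge0$ and the second half of (b).

Under the first hypothesis of (b), Eq. (14) gives $Y^2\ge R^2>0$ for all $t\geq0$. Since $Y(0)>0$, this forces $Y\ge R$. Hence $\psi\le-\Delta t$ and $\Delta_*=0$.

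For the upper bound in (a), take instead $k=-d't/V$. There $R=(w^2+\kappa^2Ut)^{1/2}\le w+\kappa^2Ut/(2w)$, so

$$
\frac{\psi}{t}\le\frac{d'^2}{v_+^2}-S'+\frac{\kappa^2U}{w}=\frac{f^2}{v_+^2}-\Delta .
$$

Finally, for small $\Omega$, two roots of $D$ lie near $\pm2\sqrt w$. They are simple, and hence real. For the other two, put $k=\chi\Omega$ in Eq. (7):

$$
D/t=-4w\left[(\chi+\mu_0v_+)^2-\Delta\right]+O(t).
$$

For $\Delta\ne0$ the two limiting roots in $\chi$ are simple, and (c) follows. ∎

We now turn to the setting of the spectra in Ref. [14]. The channels share the same function $n$ and carry equal powers $I$, so that $h=\pm1$, $F_j=F$, and $g_j=g$. The coefficients $s_1$ and $s_2$ are arbitrary.

We require only $0<g/F\le1$. This holds whenever $n$ is a nonzero multiple of a concave function that vanishes at zero and has positive derivative. The Kerr, rational, and exponential laws all qualify. Define

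$$
\eta=\frac{\kappa}{|g|},\qquad \nu=\frac{F(F+2g)}{g^2}\ge3,\qquad \theta=(1+\eta)(U-\beta g),\tag{16}
$$

and note that now $U=\nu g^2s_+^2$.

**Criterion 2.** *The equal-power CW is stable if and only if*

$$
hg<0\qquad\text{and}\qquad g^2s_-^2\ge\Theta,\tag{17}
$$

*where $\Theta$ does not depend on $s_-$. If $\theta\le0$, then $\Theta=0$. If $\theta>0$, then*

$$
\theta\le\Theta\le(1+1/\nu)\,\theta\le\tfrac43\theta,\tag{18}
$$

*and $\Theta=\theta$ holds exactly when*

$$
4g^2s_+^2\,\theta\le\eta^2U^2+\eta\beta^2g^2.\tag{19}
$$

*Condition (19) holds for every $s_+$ and $\beta$ if $\kappa\ge3|g|$.*

*Proof.* Here $w_1=w_2=-\kappa hg$ and $U\geq0$. Equation (9) therefore holds, and stability requires $hg<0$. In that case,

$$
w=\eta g^2,\quad \mu_0=0,\quad f=e_+e_-,\quad c=\tfrac12\eta U,\quad v_+^2=(1+\nu)e_+^2,\quad \Delta=e_-^2-\theta .
$$

If $s_+=0$, then $f=0$ and $\Delta_*=0$, and all the assertions follow.

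Let $s_+\ne0$, and use $y=Vk+d$ as the minimization variable. Up to terms independent of both $y$ and $e_-$,

$$
\phi=\frac{y^2}{V^2}+2\sqrt{y^2+Q}-\frac{2e_+e_-y}{v_+^2}-\frac{\nu}{1+\nu}e_-^2t .
$$

Minimizing over the sign of $y$ turns the third term into $-2|e_+e_-y|/v_+^2$. Hence $\psi(t)$ is a continuous, nonincreasing function of $|e_-|$.

By Criterion 1(a), stability requires $e_-^2\ge\theta$, and it is guaranteed by $e_-^2-\theta\ge e_-^2/(1+\nu)$. By Eq. (12), the stable values of $e_-^2$ therefore form a closed half-line $[\Theta,\infty)$ with the stated bounds.

For $\theta>0$, the equality $\Theta=\theta$ means that $\Delta_*=0$ at $e_-^2=\theta$. Since $c\ge0$, Criterion 1(b) shows that this is equivalent to Eq. (19).

Lastly, suppose $\eta\ge3$. Using $e_+^2\le U/3$ and $1+\eta\le4\eta/3$, we find

$$
4e_+^2\theta\le2\eta U(U+|\beta g|)\le\eta(3U^2+\beta^2g^2)\le\eta^2U^2+\eta\beta^2g^2 .\qquad∎
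$$

Thus, for $\kappa\ge3|g|$, MI is absent if and only if $hg<0$ and

$$
\boxed{\;g^2(s_1-s_2)^2\ \ge\ \left(1+\frac{\kappa}{|g|}\right)\left[F(F+2g)(s_1+s_2)^2-4\beta g\right].\;}\tag{20}
$$

For the law (2) with $\Gamma>0$, the effective nonlinearity $g=\gamma I/(1+\Gamma I)^2$ is known to be nonmonotonic in power [19]. It obeys $|g|\le|\gamma|/(4\Gamma)$, so Eq. (20) is exact *at every power* once $\Gamma\ge3|\gamma|/(4\kappa)$.

Condition (19) can fail, for example in a Kerr coupler with $\eta<2$ and large $|s_+|$. The nonempty range $\theta<g^2s_-^2<\Theta$ then consists of unstable waves whose gain vanishes near $\Omega=0$. A long-wave analysis would miss their instability.

In the following examples we use Eq. (2) with $\gamma>0$.

*Normal group velocity dispersion* - The in-phase wave $h=1$ considered in Ref. [14] has $G(0)=2\sqrt{\kappa g}$ whatever the values of $s_1$ and $s_2$. It cannot be stabilized. The out-of-phase wave $h=-1$ is stable for every $s_-$ precisely when $\theta\le0$, that is, when

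$$
s_+^2\le\frac{\beta(1+\Gamma I)}{\gamma I(3+\Gamma I)} .
$$

*Anomalous group velocity dispersion* - Take $h=-1$. Since $\theta>3g^2s_+^2$, stability requires $s_1s_2<0$. Equal self-steepening coefficients therefore never remove MI, in contrast with a single channel [5].

For $s_1=-s_2=s$ we have $V=d=0$, and Eq. (7) gives $k^2=\Delta t+\beta^2t^2/4+2w\pm2w$. With $[y]^+=\max(y,0)$, the gain and its maximum are

$$
G=|\Omega|\sqrt{\left[|\beta|(\kappa+g)-g^2s^2-\tfrac14\beta^2\Omega^2\right]^+},\qquad G_{\max}=\left[\kappa+g-\frac{g^2s^2}{|\beta|}\right]^+ .\tag{21}
$$

Opposite coefficients thus lower the gain and can eliminate it. The table evaluates Eq. (21) at the values used in Ref. [14]: $I=5$ kW, $\gamma=1/(\mathrm{kW\,m})$, $\kappa=10\ \mathrm{m^{-1}}$, and $\beta=-1\ \mathrm{ps^2/m}$.

| $\Gamma$ (kW$^{-1}$) | $g$ (m$^{-1}$) | $G_{\max}$ at $s=0$ (m$^{-1}$) | $G_{\max}$ at $s=1$ ps (m$^{-1}$) |
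|---|---|---|---|
| 0 | 5 | 15 | 0 |
| 0.1 | 20/9 | 12.22 | 7.28 |
| 0.4 | 5/9 | 10.56 | 10.25 |

At $s=1$ ps the Kerr wave is stable, and saturation creates the instability. In these units it appears when $g<(1+\sqrt{41})/2$, that is, when $\Gamma$ exceeds about $0.032\ \mathrm{kW^{-1}}$.

Every saturated case in Fig. 2 of Ref. [14] has $\Delta<0$. By Criterion 1(c), its gain rises linearly from $\Omega=0$, with no gain-free window.

Saturation also sets the least self-steepening that can suppress MI. For $\Gamma>0$, some choice of $I$ and $s_+$ gives a stable equal-power wave if and only if

$$
s_-^2\ge\frac{4\Gamma|\beta|}{\gamma}\left(1+\frac{4\Gamma\kappa}{\gamma}\right).\tag{22}
$$

Necessity follows from $g^2s_-^2\ge\theta\ge|\beta|(g+\kappa)$ and $g\le\gamma/(4\Gamma)$. Sufficiency follows by taking $s_+=0$ and $I=1/\Gamma$.

### B. Effect of intrapulse Raman scattering on modulation instability

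We now allow any $N$ and any coefficients in Eq. (1).

**Criterion 3.** *The gain satisfies $G(-\Omega)=G(\Omega)$ and*

$$
G(\Omega)=|\Omega|\max_j|g_jT_j|+O(1),\qquad|\Omega|\to\infty.\tag{23}
$$

*In particular, stability requires $g_jT_j=0$ in every channel.*

*Proof.* Complex conjugation shows that Eq. (4) is invariant under

$$
(K,\Omega,A,B)\to(-K^*,-\Omega,B^*,A^*).
$$

This map preserves $\operatorname{Im}K$, so $G$ is even.

If $L_0$ is dropped, Eq. (4) splits into $2\times2$ blocks of the form $\sigma_jb_j\operatorname{diag}(1,-1)+O(\Omega)$, where $b_j=\beta_j\Omega^2/2$. Each block is diagonalized by a matrix $\mathbb 1+O(1/\Omega)$. Its eigenvalues are

$$
\sigma_j\left[v_j\Omega\pm\sqrt{b_j^2+2b_j\tilde g_j+e_j^2\Omega^2}\right]=\sigma_j\left[v_j\Omega\pm(b_j+ig_jT_j\Omega)\right]+O(1).
$$

In this basis the contribution of $L_0$ stays bounded, so the Gershgorin discs of the full matrix lie within $O(1)$ of these $2N$ values. Every eigenvalue lies in a disc, and every connected component of the union of the discs contains an eigenvalue. Equation (23) follows. ∎

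Criteria 2 and 3 together classify the equal-power waves for all $(s_1,s_2,T_1,T_2)$: stability means $T_1=T_2=0$ together with Eq. (17).

Equation (23) gives the slope of the linear tails noticed in Ref. [14]. The asymmetry reported there for $T_1=-T_2$, however, cannot occur in the maximal growth rate. The unbounded tail reflects the first-order approximation of the Raman response, which is known to cause ill-posedness in a related scalar equation [20].

### C. Effect of additional channels on modulation instability

Without high-order effects, we can allow any number of channels, any power distribution, and unequal dispersions.

**Criterion 4.** *Let $s_j=T_j=0$. Suppose that all $\beta_j$ have the sign $\varepsilon$, and that the $g_j$ are nonzero and share one sign. For any index signs $\sigma_j$, the CW is stable if and only if $\varepsilon g_j>0$ and*

$$
\sum_{j<l}J_{jl}(y_j-y_l)^2\ge0\quad\text{for all }y\in\mathbb R^N,\qquad J_{jl}=-\varepsilon\kappa_{jl}a_ja_l .\tag{24}
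$$

*Proof.* By Eq. (5), the values of $K^2$ are the eigenvalues of $\sigma L\sigma M$. This product is unchanged when $L$ and $M$ both change sign, so we may take $\varepsilon=1$. The sum in Eq. (24) then equals $\alpha^{\mathsf T}L_0\alpha$ with $\alpha_j=a_jy_j$.

If the stated conditions hold, $\sigma L\sigma$ and $M$ are positive definite for $t>0$. Their product then has positive eigenvalues. The case $t=0$ follows by continuity.

For the converse we use a finite-dimensional form of the index comparison of Jones and Grillakis [21]. Suppose the CW is stable. For all but finitely many $t$, both $L$ and $M$ are invertible, so $\sigma L\sigma M$ has only positive eigenvalues. The real symmetric matrix

$$
(1-\tau)(\sigma L\sigma)^{-1}+\tau M=(\sigma L\sigma)^{-1}\left[(1-\tau)\mathbb 1+\tau\,\sigma L\sigma M\right]
$$

is then invertible for $0\le\tau\le1$. Hence, at these $t$, the matrix $L$ is positive definite if and only if $M$ is.

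Let $\lambda_L(t)$ and $\lambda_M(t)$ be the lowest eigenvalues of $L$ and $M$. Both are continuous and increase strictly to infinity. The difference $\lambda_M-\lambda_L$ is nonzero and has the sign of the $g_j$. Also $\lambda_L(0)\le0$, because $L_0a=0$.

If either stated condition fails, the smaller of $\lambda_L$ and $\lambda_M$ is negative at $t=0$. It then vanishes at some $t_0>0$, where the other is positive. On an interval just below $t_0$, exactly one of $L$ and $M$ is positive definite, which is a contradiction. ∎

For a chain, or any coupler without loops, Eq. (24) says that $J_{jl}>0$ on every link. For a triangular coupler, the geometry of Ref. [15], it reads

$$
J_{12}+J_{23}+J_{13}\ge0,\qquad J_{12}J_{23}+J_{23}J_{13}+J_{13}J_{12}\ge0 .
$$

At given amplitudes, the verdict depends neither on which channels have a negative index nor on the value of $\Gamma$ in Eq. (2).

## IV. Conclusion

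We have determined which equal-power continuous waves of a twin-channel oppositely directed coupler are free of MI, for arbitrary self-steepening, Raman scattering, and concave saturation. The Raman coefficients must vanish, the relative phase must satisfy $hg<0$, and the difference of the self-steepening coefficients must reach a threshold. That threshold is given by Eq. (20) exactly when Eq. (19) holds. Otherwise it is fixed by Eq. (11) and bounded by Eq. (18), but we have no closed form for it. Criteria 1 and 4 extend the classification to unequal powers and to multichannel couplers.

Self-steepening remains unclassified for unequal dispersions, for parameters outside Eq. (9), and for more than two channels. As in Refs. [13,14], stability here means that all wave numbers are real at real frequencies. With backward waves, a complex wave number may describe evanescence rather than amplification [22], so the temporal stability of a finite device fed from both ends is a separate problem.
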